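\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb,tikz}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\lcm}{\operatorname{lcm}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{frontmatter}
\title{An elementary proof of non-isomorphism for interval groups of type $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Baumeister, Holt, Neaime and Rees proved that the interval group of a proper
quasi-Coxeter element of $W(D_n)$ is never isomorphic to the Artin group of type
$D_n$. We give a short proof for all $n\geq 4$, by exhibiting a product of the
generators that has a central power and showing that this rules out a surjection
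onto the braid group on $n$ strands. The only results that we quote are that the
braid group is torsion-free and that the full twist generates its centre.
We also obtain the alternative presentation of the interval group found by those
authors, by changing a single generator.
\end{abstract}
\end{frontmatter}

\section{Introduction}

This article gives short proofs of the two main theorems of \cite{BHNR}, which
concern the interval groups of the proper quasi-Coxeter elements of the Coxeter
group $W(D_n)$. We work throughout with the presentations of those groups that were
found in \cite{BNR}, so the reader needs no background on interval groups.

For a graph $\Gamma$, the Artin group $A(\Gamma)$ has one generator for each
vertex. Two generators $g,h$ \emph{braid} ($ghg=hgh$) if they are adjacent, and
commute otherwise. Fix integers $n\geq 4$ and $1\leq t\leq n-3$.
The diagram $\Delta_{t,n}$ consists of a square with consecutive vertices
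$b_1,b_2,b_3,b_4$, a path of $n-3-t$ edges attached at $b_1$, and a path of $t-1$
edges attached at $b_3$. The diagram $\Delta_n$ is a cycle with consecutive
vertices $a_1,\ldots,a_n$. We define $Q=Q_{n,t}$ to be the quotient of
$A(\Delta_{t,n})$ by the normal closure of the \emph{twisted cycle commutator}
\begin{equation}\label{eq:tcQ}
[\,b_1,\ b_2^{-1}b_3b_4b_3^{-1}b_2\,],
\end{equation}
and $G=G_{n,t}$ to be the quotient of $A(\Delta_n)$ by the normal closure of the
\emph{$t$-twisted cycle commutator}
\begin{equation}\label{eq:tcG}
[\,a_1,\ a_2^{-1}\cdots a_{t+1}^{-1}\,a_{t+2}\cdots a_{n-1}\,a_n\,
a_{n-1}^{-1}\cdots a_{t+2}^{-1}\,a_{t+1}\cdots a_2\,].
\end{equation}
By \cite[Theorem A]{BNR}, the groups $Q_{n,t}$ are the interval groups in question.
The following two results are Theorems 1.1 and 1.3 of \cite{BHNR}.

\begin{theorem}\label{thm:isom}
If $n\geq 4$ and $1\leq t\leq n-3$, then $Q_{n,t}\cong G_{n,t}$.
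\end{theorem}

\begin{theorem}\label{thm:nonisom}
If $n\geq 4$ and $1\leq t\leq n-3$, then neither $Q_{n,t}$ nor $G_{n,t}$ is
isomorphic to $A(D_n)$.
\end{theorem}

We prove Theorem~\ref{thm:isom} in Section~\ref{sec:isom}.
In Section~\ref{sec:nonisom} we deduce Theorem~\ref{thm:nonisom} from the following
stronger statement, in which $\BB_n$ denotes the braid group on $n$ strands.

\begin{theorem}\label{thm:braid}
If $n\geq 4$ and $1\leq t\leq n-3$, then there is no surjective homomorphism
$Q_{n,t}\to\BB_n$.
\end{theorem}

The proof of Theorem~\ref{thm:nonisom} in \cite{BHNR} uses theorems of Artin and Lin
on permutation representations of $\BB_n$, a long Reidemeister--Schreier
calculation in a subgroup of index $n(n-1)/2$, and a computer when $n=4$.
For even $n$ there is another proof in \cite{BHNRII}, based on methods of Tits.
The work closest to ours is that of Baumeister, Paris and Rees \cite{BPR}, to whom
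the approach through $\BB_n$ is due. They prove Theorem~\ref{thm:braid} for
$n\geq 5$, using the classification of the endomorphisms of $\BB_n$ by Castel
\cite{Castel} and Chen, Kordek and Margalit \cite{CKM}, together with centralisers
and intersection numbers in mapping class groups. They leave the case $n=4$ of
Theorem~\ref{thm:braid} open.

Our argument includes $n=4$, and needs no classification of homomorphisms.
We follow a single element $\delta$, a product of the $n$ generators of $Q$, and
check from the relations that it has a central power. A surjection onto $\BB_n$
would then have to send $\delta^{n-1}$ to the full twist or its inverse.
If the two arms of $\Delta_{t,n}$ have equal length, then exponent sums already
forbid this. Otherwise $\delta^{n-1}$ conjugates one generator to another, so these
two generators have the same image, and the image of $Q$ collapses to a cyclic
group.

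The central power of $\delta$ is the analogue of the central power of the Garside
element of a dual braid monoid \cite{Bessis}. We note also that torsion modulo the
centre was used by Paris \cite{Paris} to tell spherical Artin groups apart.

\section{Notation and two preliminary lemmas}\label{sec:notation}

As in \cite{BHNR}, we abbreviate the statement that $g$ and $h$ commute to
$\CM(g,h)$. If $g$ and $h$ braid, then $ghg^{-1}=h^{-1}gh$, and in particular $g$ and
$h$ are conjugate. If they both braid and commute, then they are equal.

Put $p:=n-1-t$ and $q:=t+1$, so that $p,q\geq 2$ and $p+q=n$.
We rename the generators of $Q$ as in Figure~\ref{fig:diags}. Thus $u:=b_4$ and
$v:=b_2$, the successive vertices of the arm that starts at $b_1$ are
$x_1=b_1,x_2,\ldots,x_{p-1}$, and those of the arm that starts at $b_3$ are
$y_1=b_3,y_2,\ldots,y_{q-1}$. Since $y_1uy_1^{-1}=u^{-1}y_1u$, the relator
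\eqref{eq:tcQ} can be replaced by the relation
\begin{equation}\label{eq:twist}
\CM\bigl(x_1,\ (uv)^{-1}y_1(uv)\bigr).
\end{equation}
We rename the generators of $G$ by
\[
u:=a_q,\quad w:=a_n,\quad x_i:=a_{q+i}\ (1\leq i<p),\quad
y_j:=a_{q-j}\ (1\leq j<q).
\]
In either group we put $X:=x_1\cdots x_{p-1}$ and $Y:=y_1\cdots y_{q-1}$.
Every $x_i$ commutes with every $y_j$, so $XY=YX$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.72,
  dot/.style={circle,fill,inner sep=1.4pt},every label/.style={font=\small}]
\node[dot,label=above:$y_{q-1}$] (yq) at (-3.2,0) {};
\node[dot,label=above:$y_2$] (y2) at (-1.9,0) {};
\node[dot,label=above:$y_1$] (y1) at (-0.9,0) {};
\node[dot,label=above:$u$] (u) at (0,0.9) {};
\node[dot,label=below:$v$] (v) at (0,-0.9) {};
\node[dot,label=above:$x_1$] (x1) at (0.9,0) {};
\node[dot,label=above:$x_2$] (x2) at (1.9,0) {};
\node[dot,label=above:$x_{p-1}$] (xp) at (3.2,0) {};
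\draw (y2)--(y1)--(u)--(x1)--(x2) (y1)--(v)--(x1);
\draw[dotted,thick] (yq)--(y2) (x2)--(xp);
\node at (0,-2.1) {$\Delta_{t,n}$};
\begin{scope}[xshift=8.2cm]
\node[dot,label=above:$y_{q-1}$] (Yq) at (-3.2,0) {};
\node[dot,label=above:$y_2$] (Y2) at (-1.9,0) {};
\node[dot,label=above:$y_1$] (Y1) at (-0.9,0) {};
\node[dot,label=above:$u$] (U) at (0,0.9) {};
\node[dot,label=below:$w$] (W) at (0,-0.9) {};
\node[dot,label=above:$x_1$] (X1) at (0.9,0) {};
\node[dot,label=above:$x_2$] (X2) at (1.9,0) {};
\node[dot,label=above:$x_{p-1}$] (Xp) at (3.2,0) {};
\draw (Y2)--(Y1)--(U)--(X1)--(X2) (Yq)--(W)--(Xp);
\draw[dotted,thick] (Yq)--(Y2) (X2)--(Xp);
\node at (0,-2.1) {$\Delta_n$};
\end{scope}
\end{tikzpicture}
\caption{The generators of $Q$ and of $G$}\label{fig:diags}
\end{figure}

\begin{definition}
A sequence $(z_1,\ldots,z_r)$ of group elements, with $r\geq 1$, is a \emph{chain}
if consecutive terms braid and all other pairs of terms commute.
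\end{definition}

The next two lemmas are standard. The second describes the Garside element of type
$D_{r+2}$ (see \cite{BS}). We include their proofs for completeness.

\begin{lemma}\label{lem:chain}
Let $(z_1,\ldots,z_r)$ be a chain, and let $Z:=z_1\cdots z_r$. Then
\begin{itemize}
\item[(i)] $Zz_iZ^{-1}=z_{i+1}$ for $1\leq i<r$;
\item[(ii)] $Zz_rZ^{-1}=Z^{-1}z_1Z$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $Zz_i=z_1\cdots z_{i-1}(z_iz_{i+1}z_i)z_{i+2}\cdots z_r=z_{i+1}Z$, which is
(i). Hence conjugation by $Z$ takes $Zz_r^{-1}=z_1\cdots z_{r-1}$ to
$z_2\cdots z_r=z_1^{-1}Z$. That is, $Z^2z_r^{-1}Z^{-1}=z_1^{-1}Z$, which rearranges
to (ii).
\end{proof}

\begin{lemma}\label{lem:fork}
Suppose that $u$ and $v$ commute, and that $(u,z_1,\ldots,z_r)$ and
$(v,z_1,\ldots,z_r)$ are chains, where $r\geq 1$. Let $g:=uvz_1\cdots z_r$. Then
\begin{itemize}
\item[(i)] $gz_ig^{-1}=z_{i+1}$ for $1\leq i<r$;
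\item[(ii)] conjugation by $g^{r+1}$ fixes or interchanges $u$ and $v$, and fixes
every $z_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:chain}\,(i), since $uv$ commutes with $z_{i+1}$.

Write $Z_k:=z_1\cdots z_k$. Since $g=v(uZ_r)=u(vZ_r)$, Lemma~\ref{lem:chain}\,(i) also
gives
\begin{equation}\label{eq:fork}
gug^{-1}=vz_1v^{-1}=z_1^{-1}vz_1,\qquad gvg^{-1}=uz_1u^{-1}=z_1^{-1}uz_1.
\end{equation}
By (i), we have $z_1(gZ_kg^{-1})=Z_{k+1}$ for $k<r$. So induction on $k$ shows that
\[
g^k\{u,v\}g^{-k}=Z_k^{-1}\{u,v\}Z_k\qquad(1\leq k\leq r).
\]
Take $k=r$ and conjugate once more by $g$. As $gZ_r^{-1}=uv$ commutes with $u$ and
$v$, we find that $g^{r+1}$ normalises $\{u,v\}$.

By \eqref{eq:fork}, we have $z_1=v^{-1}gug^{-1}v=u^{-1}gvg^{-1}u$. Conjugation by
$g^{r+1}$ fixes or interchanges these two expressions. So it fixes $z_1$, and hence
also $z_i=g^{i-1}z_1g^{1-i}$.
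\end{proof}

\section{A transformation to show the isomorphism between $Q$ and $G$}
\label{sec:isom}

Deleting $v$ from $\Delta_{t,n}$, or $w$ from $\Delta_n$, leaves the same path
$y_{q-1},\ldots,y_1,u$, $x_1,\ldots,x_{p-1}$. So we only need to exchange one generator.

\begin{proof}[Proof of Theorem~\ref{thm:isom}]
Let $B$ be the Artin group of that path. In the free product
$F:=B*\langle w\rangle$, define
\[
v:=(XY)\,w\,(XY)^{-1},
\]
so that $F=B*\langle v\rangle$ as well. Then $G$ and $Q$ are the quotients of $F$ by
the relations in the two columns below.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
 & Relations of $G$ & Relations of $Q$\\
\hline
(a) & $(x_1,\ldots,x_{p-1},w)$ is a chain & $(v,x_1,\ldots,x_{p-1})$ is a chain\\
(b) & $(y_1,\ldots,y_{q-1},w)$ is a chain & $(v,y_1,\ldots,y_{q-1})$ is a chain\\
(c) & $\CM(u,w)$ & the relation \eqref{eq:twist}\\
(d) & the relator \eqref{eq:tcG} & $\CM(u,v)$\\
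\hline
\end{tabular}
\end{center}
We show that the two columns are equivalent in every quotient of $F$, one row at a
time.

(a) Conjugate the left entry by $XY$, and use Lemma~\ref{lem:chain}. It then says
that $v$ commutes with $x_2,\ldots,x_{p-1}$ and braids with
\[
X^{-1}x_1X=(x_2\cdots x_{p-1})^{-1}x_1(x_2\cdots x_{p-1}).
\]
Given those commuting relations, this braid relation holds exactly when $v$ braids
with $x_1$. Row (b) is proved in the same way.

(c) We may now assume that row (a) holds. Since $u$ commutes with $x_i$ and $y_j$ for
$i,j\geq 2$, conjugation by $XY$ turns $\CM(u,w)$ into
$\CM(x_1y_1uy_1^{-1}x_1^{-1},v)$. This is equivalent in turn to
\[
\CM(y_1uy_1^{-1},\,x_1^{-1}vx_1),\quad
\CM(u^{-1}y_1u,\,vx_1v^{-1}),\quad
\CM(v^{-1}u^{-1}y_1uv,\,x_1),
\]
and the last of these is \eqref{eq:twist}.

(d) With $C:=a_{t+1}\cdots a_2$, the relator \eqref{eq:tcG} says that
$\CM(Ca_1C^{-1},XwX^{-1})$. Now $Ca_1=uY$ and $a_1=y_{q-1}$, so
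Lemma~\ref{lem:chain}\,(ii) for the chain $(u,y_1,\ldots,y_{q-1})$ gives
\[
Ca_1C^{-1}=(uY)y_{q-1}(uY)^{-1}=(uY)^{-1}u(uY)=Y^{-1}uY.
\]
So the relator says that $\CM(Y^{-1}uY,XwX^{-1})$, and conjugation by $Y$ turns this
into $\CM(u,v)$.
\end{proof}

\section{Proving non-isomorphism}\label{sec:nonisom}

\subsection{An element of $Q$ with a central power}

In $Q$ we define
\[
m:=uv,\qquad \xi:=mX,\qquad \eta:=mY,\qquad \delta:=mXY.
\]
By Lemma~\ref{lem:fork}\,(ii), the element $\xi^{p}$ commutes with every $x_i$, the
element $\eta^{q}$ commutes with every $y_j$, and both $\xi^{2p}$ and $\eta^{2q}$
commute with $u$ and $v$. We use the twisted cycle commutator to pass from $\xi$ and
$\eta$ to $\delta$. For $g\in Q$ and $k\in\Z$, write $g^{(k)}:=m^{-k}gm^k$.

\begin{lemma}\label{lem:commute}
The elements $x_i^{(k)}$ and $y_j^{(l)}$ commute for all $i,j$ and all $k,l\in\Z$.
\end{lemma}
\begin{proof}
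After conjugating by a power of $m$, we may assume that $k=0$. If $i>1$ or $j>1$,
then $m$ commutes with $x_i$ or with $y_j$, and the claim follows from
$\CM(x_i,y_j)$.

Suppose then that $i=j=1$. By $\CM(x_1,y_1)$ and \eqref{eq:twist}, the element $x_1$
centralises $H:=\langle y_1,y_1^{(1)}\rangle$. By Lemma~\ref{lem:fork}\,(ii) with
$r=1$, the element $(my_1)^2$ commutes with $m$ and $y_1$, so it too centralises $H$.
Since $(my_1)^2=m^2y_1^{(1)}y_1\in m^2H$, it follows that $m^2$ normalises $H$.
Hence $y_1^{(l)}\in H$ for every $l$.
\end{proof}

\begin{proposition}\label{prop:delta}
Let $N:=2\lcm(p,q)$. Then
\begin{itemize}
\item[(i)] $\delta^N$ is central in $Q$;
\item[(ii)] $\delta^{n-1}x_1\delta^{1-n}=x_q$ if $p>q$, and
$\delta^{n-1}y_1\delta^{1-n}=y_p$ if $q>p$.
\end{itemize}
\end{proposition}
\begin{proof}
For any $g\in Q$ and $k\geq 1$, we have $(mg)^k=m^kg^{(k-1)}\cdots g^{(1)}g$.
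Put $X_k:=X^{(k-1)}\cdots X^{(1)}X$ and $Y_k:=Y^{(k-1)}\cdots Y^{(1)}Y$.
Then $\xi^k=m^kX_k$ and $\eta^k=m^kY_k$, while Lemma~\ref{lem:commute} gives
$\delta^k=m^kX_kY_k=m^kY_kX_k$. Therefore
\[
\delta^k=\xi^kY_k=\eta^kX_k=\xi^km^{-k}\eta^k.
\]
By Lemma~\ref{lem:commute} again, $Y_k$ commutes with every $x_i$, and $X_k$ with
every $y_j$. So the first two of these expressions give
\begin{equation}\label{eq:act}
\delta^kx_i\delta^{-k}=\xi^kx_i\xi^{-k},\qquad
\delta^ky_j\delta^{-k}=\eta^ky_j\eta^{-k}.
\end{equation}

(i) By \eqref{eq:act}, the element $\delta^N$ commutes with every $x_i$ and $y_j$.
It commutes with $u$ and $v$ because each of $\xi^N$, $m^{-N}$ and $\eta^N$ does.

(ii) Suppose that $p>q$. Since $n-1=(q-1)+p$ and $\xi^p$ commutes with $x_1$, we see
from \eqref{eq:act} and Lemma~\ref{lem:fork}\,(i) that
$\delta^{n-1}x_1\delta^{1-n}=\xi^{q-1}x_1\xi^{1-q}=x_q$.
When $q>p$ we use $\eta$ in place of $\xi$.
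\end{proof}

\subsection{Homomorphisms to the braid group}

Let $\sigma_1,\ldots,\sigma_{n-1}$ be the standard generators of $\BB_n$, and let
$\ell:\BB_n\to\Z$ be the homomorphism that sends each $\sigma_i$ to $1$.
We quote two classical facts, both of which are also proved in \cite{GM}.
The group $\BB_n$ is torsion-free \cite{FN}, and for $n\geq 3$ its centre is generated
by the full twist $\theta:=(\sigma_1\cdots\sigma_{n-1})^n$ \cite{Chow}.
Note that $\ell(\theta)=n(n-1)$.

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
Suppose that $\phi:Q\to\BB_n$ is surjective, and let $\beta:=\phi(\delta)$.
The generators of $Q$ are all conjugate, because $\Delta_{t,n}$ is connected. So
$\ell\circ\phi$ takes the same value $\varepsilon$ on each of them, and
$\varepsilon=\pm1$ by surjectivity. Hence $\ell(\beta)=\varepsilon n$.

By Proposition~\ref{prop:delta}\,(i), the braid $\beta^N$ is central, so
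$\beta^N=\theta^{\varepsilon k}$ for some $k\in\Z$. Applying $\ell$, we obtain
\[
N=k(n-1).
\]
If $p=q$, then $N=n$, which is not a multiple of $n-1$. So $p\neq q$. We assume that
$p>q$; in the other case, exchange the $x_i$ and the $y_j$ in what follows.

Now $(\beta^{n-1}\theta^{-\varepsilon})^k=1$ with $k>0$, and $\BB_n$ is torsion-free.
So $\beta^{n-1}=\theta^{\varepsilon}$ is central, and
Proposition~\ref{prop:delta}\,(ii) gives
\[
\phi(x_1)=\phi(x_q)=:h.
\]
As $q\geq 2$, each of $u$ and $v$ braids with $x_1$ and commutes with $x_q$. So their
images both braid and commute with $h$, and are therefore equal to $h$.
Next, $y_1$ braids with $u$ and commutes with $x_1$, so $\phi(y_1)=h$.
Finally, each later generator on either arm braids with its predecessor and commutes
with $u$, so by induction it also maps to $h$.
Thus $\phi(Q)$ is cyclic. This is a contradiction, since $\BB_n$ is not abelian.
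\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonisom}]
The diagram $D_n$ is a path $d_3,\ldots,d_n$ with two further vertices $d_1,d_2$
joined to $d_3$. Sending $d_1$ and $d_2$ to $\sigma_1$, and $d_i$ to $\sigma_{i-1}$
for $i\geq 3$, defines a surjective homomorphism $A(D_n)\to\BB_n$.
By Theorems~\ref{thm:braid} and~\ref{thm:isom}, neither $Q_{n,t}$ nor $G_{n,t}$ has
such a homomorphism.
\end{proof}

\end{document}
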